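\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sP}{\mathsf{P}}
\def\oM{\overline{\mathcal{M}}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Zvonkine's $qr$-ELSV formula from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of topological recursion for the $q$-orbifold $r$-spin Hurwitz numbers, and hence of Zvonkine's $qr$-ELSV formula, for all $q,r\geq 1$ and in all genera. We deduce the cut-and-join equation from the recursion by summing the residues of one differential on the spectral curve.
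\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $q,r\geq 1$. For $\mu=(\mu_1,\dots,\mu_n)$ with positive entries of sum $|\mu|$, the $q$-orbifold $r$-spin Hurwitz number $h^{\circ,q,r}_{g;\mu}$ counts connected genus $g$ covers of the sphere that have
\begin{itemize}
\item profile $\mu$ over one point,
\item profile $(q,\dots,q)$ over a second point,
\item a completed $(r+1)$-cycle~\cite{OP06} over each of $b=\frac1r\big(2g-2+n+\frac{|\mu|}{q}\big)$ further points.
\end{itemize}
It is zero unless $|\mu|/q$ and $b$ are integers. As in~\cite{DKPS}, we include a factor $1/b!$ in the count. The following formula was proposed by Zvonkine~\cite{Zvo06} for $q=1$, and in~\cite{KLPS} for general $q$.

\begin{theorem}[Zvonkine's $qr$-ELSV formula]\label{thm:ELSV}
For $2g-2+n>0$ and integral $b$,
\begin{equation}\label{eq:ELSV}
h^{\circ,q,r}_{g;\mu}=r^{2g-2+n}(qr)^{b}\prod_{j=1}^n\frac{\big(\frac{\mu_j}{qr}\big)^{\lfloor \mu_j/qr\rfloor}}{\lfloor \mu_j/qr\rfloor!}
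\int_{\oM_{g,n}}\frac{\mathrm{C}_{g,n}(qr,q;a_1,\dots,a_n)}{\prod_{j=1}^n\big(1-\frac{\mu_j}{qr}\psi_j\big)}\,.
\end{equation}
\end{theorem}

Here $1\leq a_j\leq qr$ is congruent to $-\mu_j$ modulo $qr$. The Chiodo class $\mathrm{C}_{g,n}(qr,q;a_1,\dots,a_n)$ is the push-forward to $\oM_{g,n}$ of $c(-R^\bullet\pi_*\mc{L})$, where $\mc{L}$ is the universal $qr$-th root of $\omega_{\log}^{\otimes q}$ twisted by $-a_j$ at the $j$-th marked point~\cite{Chi08}.

Consider the Chekhov--Eynard--Orantin differentials $\omega_{g,n}$ of the spectral curve
\begin{equation}\label{eq:curve}
x=ze^{-z^{qr}},\qquad y=z^q,\qquad \omega_{0,1}=y\,\frac{dx}{x},\qquad \omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}\,,
\end{equation}
and expand them at $z_1=\dots=z_n=0$ in the coordinates $x_j=x(z_j)$:
\begin{equation}\label{eq:expansion}
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}=\sum_{\mu_1,\dots,\mu_n\geq1}c_{g;\mu}\prod_{j=1}^n d\big(x_j^{\mu_j}\big)\,.
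\end{equation}
By the main theorem of~\cite{LPSZ}, which does not involve Hurwitz numbers, $c_{g;\mu}$ equals the right-hand side of~\eqref{eq:ELSV} for $2g-2+n>0$. Theorem~\ref{thm:ELSV} therefore follows from the next statement.

\begin{theorem}\label{thm:TR}
For all $q,r\geq1$, $g\geq0$ and $n\geq1$ we have $h^{\circ,q,r}_{g;\mu}=c_{g;\mu}$. That is, the $q$-orbifold $r$-spin Hurwitz numbers satisfy topological recursion on the curve~\eqref{eq:curve}.
\end{theorem}

For $r=1$, proofs that avoid the ELSV-type formula are given in~\cite{DKOSS,DLPS}. Borot, Kramer, Lewanski, Popolitov and Shadrin~\cite{BKLPS} proved both theorems for $r=2$ in any genus, and for any $r$ in genus $0$. The general case has since been obtained in three ways.
\begin{itemize}
\item The proof in~\cite{DKPS} extends that of~\cite{BKLPS}. It takes as input the quasi-polynomiality theorem of~\cite{KLPS} and the cut-and-join equation rewritten for $n$-point functions.
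\item The proof in~\cite{BDKS2} starts from the closed formulas of~\cite{BDKS1}, which are sums over graphs. It derives the loop equations from them and shows that their unwanted poles cancel.
\item The proof in~\cite{ABDKS3} uses symplectic duality. It rests on the $x$--$y$ swap theorem~\cite{ABDKS1} and on its logarithmic extension~\cite{ABDKS2}.
\end{itemize}
The last two methods apply to many other Hurwitz problems as well.

We prove Theorem~\ref{thm:TR} in full, and so in particular both theorems of~\cite{BKLPS}, without any of these tools. We quote only the bosonic form~\eqref{eq:boson} of the completed cycles, and three properties that topological recursion has on any curve: symmetry, the location of the poles, and the linear and quadratic loop equations.

The strategy is to reverse the implication of~\cite{BKLPS,DKPS}. To pass from the cut-and-join equation to the recursion, one must first continue the Hurwitz series to the spectral curve and locate their poles. In the opposite direction this step disappears: the $\omega_{g,n}$ are rational by construction, and the cut-and-join equation has a unique solution. We build from the $\omega_{g,n}$ a generating series of rational $1$-forms. Its residues at the ramification points vanish. Its residue at $z=0$ gives the cut-and-join operator, and its residue at $z=\infty$ is evaluated by the dilaton equation. The residue theorem then gives the cut-and-join equation for all $(g,n)$ at once, including $(0,1)$ and $(0,2)$.

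Several of the ideas come from earlier work. The vanishing of the residues follows from the higher loop equations (Proposition~\ref{prop:higher}), which are known in equivalent forms from~\cite[Section 3.2]{DKPS} and~\cite{BDKS2,ABDKS1}. We give a short proof of them by the vertex algebra method of Bakalov and Milanov~\cite[Section 8]{BM13}. The identity~\eqref{eq:BPZ} behind it is of Belavin--Polyakov--Zamolodchikov type~\cite{BPZ}, and reflects the fact that $\mc{W}_{1+\infty}$ at central charge $2$ is generated in spins $1$ and $2$~\cite{FKRW}. No result from that theory is needed. Transferring constraints from the ramification points to the poles of a spectral curve is also a known technique, see~\cite{BN19,GZ25} for Virasoro constraints and~\cite{EO09} for an early discussion of cut-and-join equations in this spirit. To our knowledge, what is new is that this transfer and the dilaton equation suffice to prove Theorem~\ref{thm:TR}.

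\subsection{Organization of the paper}
Section~\ref{sec:Hurwitz} characterizes the Hurwitz numbers by the cut-and-join equation. Section~\ref{sec:correlators} sets up the correlators on the spectral curve. Section~\ref{sec:higher} treats the ramification points. Section~\ref{sec:proof} computes the residues at $0$ and $\infty$ and proves Theorem~\ref{thm:TR}.

We write $[n]=\{1,\dots,n\}$, $z_K=(z_j)_{j\in K}$ and $p_\mu=\prod_jp_{\mu_j}$, and $[u^k]$ extracts a coefficient. The variables $\hbar,u,v,p_1,p_2,\dots$ are formal. Statements about poles and growth are meant coefficientwise in them.

\section{Hurwitz numbers and the cut-and-join equation}\label{sec:Hurwitz}

We identify the charge zero part of the semi-infinite wedge space with $\mathbb{C}[p_1,p_2,\dots]$, so that $\alpha_{-k}=p_k$ and $\alpha_k=k\partial_{p_k}$ for $k>0$. The operator $\mc{F}_k$ multiplies the Schur function $s_\lambda$ by $\sum_{i\geq1}\big((\lambda_i-i+\frac12)^k-(-i+\frac12)^k\big)$. In particular $\mc{F}_k$ preserves the degree $|\mu|$ of $p_\mu$ and kills constants, and $\mc{F}_1p_\mu=|\mu|p_\mu$.

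\begin{definition}
The disconnected Hurwitz numbers are the vacuum expectations
\[
h^{\bullet,q,r}_{g;\mu}=\bigg\langle e^{\alpha_q/q}\,\frac{\mc{F}_{r+1}^b}{b!\,(r+1)^b}\prod_{j=1}^n\frac{\alpha_{-\mu_j}}{\mu_j}\bigg\rangle\,,
\]
and inclusion-exclusion gives the connected ones. Equivalently, after taking adjoints,
\[
Z^{q,r}\coloneqq\exp\bigg(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\geq1}h^{\circ,q,r}_{g;\mu}\,p_\mu\bigg)=e^{\hbar^r\mc{F}_{r+1}/(r+1)}\,e^{p_q/(q\hbar)}\,.
\]
\end{definition}

Put $\zeta(u)=e^{u/2}-e^{-u/2}$ and
\[
\Gamma(x,u)=\exp\bigg(\sum_{k\geq1}\frac{1-e^{-ku}}{k}\,p_kx^{-k}\bigg)\exp\bigg(\sum_{k\geq1}(e^{ku}-1)\,x^k\partial_{p_k}\bigg)\,.
\]
The boson-fermion correspondence gives
\begin{equation}\label{eq:boson}
\frac{1}{\zeta(u)}\,[x^0]\,\Gamma(x,u)=\frac1{\zeta(u)}+\sum_{k\geq1}\frac{u^k}{k!}\,\mc{F}_k\,.
\end{equation}
This is the standard formula for the cut-and-join operators~\cite{SSZ12}, up to the substitution $x\mapsto xe^{u/2}$, which does not affect the constant term.

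\begin{lemma}\label{lem:unique}
Let $Z=e^F$, where
\begin{equation}\label{eq:F}
F=\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\geq1}c_{g;\mu}\,p_\mu\,.
\end{equation}
Then $Z=Z^{q,r}$, provided that $Z$ satisfies the cut-and-join equation
\begin{equation}\label{eq:CJ}
\Big(\hbar\partial_\hbar+\frac1q\,\mc{F}_1\Big)Z=\frac{r}{r+1}\,\hbar^r\mc{F}_{r+1}Z\,.
\end{equation}
\end{lemma}

\begin{proof}
Give $\hbar^ap_\mu$ the weight $a+|\mu|/q$, and let $Z_\nu$ be the part of $Z$ of weight $\nu$. Since $y=x^q+O(x^{q+1})$, the series $F$ is $p_q/(q\hbar)$ plus terms of positive weight. Hence $Z_\nu=0$ for $\nu<0$, and $Z_0=e^{p_q/(q\hbar)}$. Equation~\eqref{eq:CJ} reads $\nu Z_\nu=\frac{r}{r+1}\hbar^r\mc{F}_{r+1}Z_{\nu-r}$. So the only non-zero parts are $Z_{rk}=\frac1{k!}\big(\frac{\hbar^r\mc{F}_{r+1}}{r+1}\big)^kZ_0$ for integers $k\geq0$.
\end{proof}

It remains to prove~\eqref{eq:CJ}, which is a statement about topological recursion alone.

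\section{Spectral curve and correlators}\label{sec:correlators}

\subsection{Loop equations and the dilaton equation}
Put $N=qr$ and $t=\ln x$, so that
\[
dt=(1-Nz^N)\frac{dz}{z}\,,\qquad D\coloneqq\frac{d}{dt}=x\frac{d}{dx}=\frac{z}{1-Nz^N}\frac{d}{dz}\,.
\]
The zeros $\rho_1,\dots,\rho_N$ of $dt$ are simple, and $dy$ does not vanish there. Let $\sigma_i$ be the deck transformation of $t$ near $\rho_i$. For $z$ near $\rho_i$, split the quadratic differential
\begin{equation}\label{eq:quadratic}
\omega_{g-1,n+2}(z,\sigma_iz,z_{[n]})+\sum_{\substack{g_1+g_2=g\\K_1\sqcup K_2=[n]}}\omega_{g_1,|K_1|+1}(z,z_{K_1})\,\omega_{g_2,|K_2|+1}(\sigma_iz,z_{K_2})
\end{equation}
as $R^0_{g,n}+R_{g,n}$, where $R^0_{g,n}$ collects the terms that contain $\omega_{0,1}$. For $2g-1+n>0$ the recursion is
\begin{equation}\label{eq:TR}
\omega_{g,n+1}(z_0,z_{[n]})=\mc{K}[R_{g,n}]\,,\qquad
\mc{K}[R]\coloneqq\sum_{i=1}^N\Res_{z=\rho_i}\frac{\frac12\int_{\sigma_iz}^z\omega_{0,2}(z_0,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma_iz)}\,R(z)\,.
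\end{equation}
We use the following general properties~\cite{EO07,BEO15,BS17}.
\begin{itemize}
\item For $2g-2+n>0$, the form $\omega_{g,n}$ is symmetric, and it is a finite linear combination of products $\prod_j(z_j-\rho_{i_j})^{-k_j}dz_j$ with all $k_j\geq2$.
\item The linear loop equations: for $g,n\geq0$, the function $\big(\omega_{g,n+1}(z,z_{[n]})+\omega_{g,n+1}(\sigma_iz,z_{[n]})\big)/dt(z)$ is holomorphic at $z=\rho_i$.
\item The quadratic loop equations: for $g,n\geq0$, so is $(R^0_{g,n}+R_{g,n})/dt(z)^2$.
\end{itemize}
We also need the dilaton equation of~\cite{EO07}. We include a proof, to fix the sign and to cover the unstable cases.

\begin{lemma}\label{lem:dilaton}
Let $\Phi=\frac1q\,y-\frac{r}{r+1}\,y^{r+1}$, so that $d\Phi=\omega_{0,1}$. For all $g\geq0$ and $n\geq1$,
\[
-\Res_{w=\infty}\Phi(w)\,\omega_{g,n+1}(z_{[n]},w)=(2-2g-n)\,\omega_{g,n}(z_{[n]})\,.
\]
\end{lemma}

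\begin{proof}
For $(g,n)=(0,1)$ the left-hand side equals the residue at $w=z_1$, which is $d\Phi(z_1)$. We proceed by induction on $2g+n$. Apply $-\Res_{w=\infty}\Phi(w)$, which commutes with $\mc{K}$, to $\omega_{g,n+2}(z_0,z_{[n]},w)=\mc{K}[R_{g,n+1}]$. The two terms of $R_{g,n+1}$ that contain $\omega_{0,2}(\cdot,w)$ give $R^0_{g,n}$. By the induction hypothesis, the others give $(2-2g-n)R_{g,n}$. The kernel of $\mc{K}$ has simple poles, so the quadratic loop equation implies $\mc{K}[R^0_{g,n}]=-\mc{K}[R_{g,n}]$. The result is therefore $(1-2g-n)\mc{K}[R_{g,n}]=(1-2g-n)\omega_{g,n+1}$, as required. The last equality also holds for $(g,n)=(0,1)$, where the prefactor vanishes.
\end{proof}

\subsection{Correlators}
Put $W_{g,n}=\omega_{g,n}/\prod_jdt(z_j)$ and $W_n=\sum_{g\geq0}\hbar^{2g-2+n}W_{g,n}$. A \emph{field} is a polynomial in commuting symbols $J,DJ,D^2J,\dots$, on which $D$ acts as a derivation. Fields will serve as a notation for sums of products of the $W_n$.

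\begin{definition}\label{def:correlator}
Let $A_j=\prod_{a\in M_j}D^{k_a}J$ for $j\in[n]$, and let $M=M_1\sqcup\dots\sqcup M_n$. The \emph{correlator} of these fields is
\[
\big\langle A_1(z_1)\cdots A_n(z_n)\big\rangle=\bigg(\prod_{a\in M}D_{\xi_a}^{k_a}\bigg)\sum_{\pi}\prod_{K\in\pi}\tilde W(\xi_K)\,\bigg|_{\xi_a=z_j\text{ for }a\in M_j}\,,
\]
where $\pi$ runs over the set partitions of $M$. Here $\tilde W(\xi_K)=W_{|K|}(\xi_K)$, except that we subtract $(t(\xi_a)-t(\xi_{a'}))^{-2}$ if $K=\{a,a'\}$ lies within a single $M_j$. We extend the definition multilinearly.
\end{definition}

\begin{lemma}\label{lem:diagonal}
For $k,l\geq0$, the function $D_z^kD_{z'}^l\big(W_{0,2}(z,z')-(t(z')-t(z))^{-2}\big)\big|_{z'=z}$ is rational, has poles only at the $\rho_i$, and is $O(z^{-2N})$ at infinity.
\end{lemma}

\begin{proof}
Let $s=t(z')-t(z)$. By Taylor's formula,
\[
W_{0,2}(z,z')-\frac1{s^2}=D_zD_{z'}\ln\frac{z'-z}{s\,Dz}=D_zD_{z'}\ln\bigg(1+\sum_{m\geq1}\frac{\partial_z(D^mz)}{(m+1)!}\,s^m\bigg)\,.
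\]
The operator $D$ creates poles only at the $\rho_i$, and it sends a rational function that is $O(z^a)$ to one that is $O(z^{a-N})$. So the coefficient of $s^m$ in the logarithm has poles only at the $\rho_i$ and is $O(z^{-mN})$. In the coordinates $(z,s)$ we have $D_{z'}=\partial_s$ and $D_z=D-\partial_s$. Each of them improves this bound by a factor $z^{-N}$.
\end{proof}

Thus correlators are Laurent series in $\hbar$ with rational coefficients. Their poles lie on the loci $z_j=\rho_i$, $z_j=\infty$ and $z_j=z_k$. Clearly $D_z\langle A(z)\cdots\rangle=\langle(DA)(z)\cdots\rangle$.

For a field $A$, write $A^{s}=e^{sD}A=\sum_k s^kD^kA/k!$ for its shift. Inside any correlator, the Laurent expansion at $z'=z$ in $s=t(z')-t(z)$ is given by Wick's rule
\begin{equation}\label{eq:Wick}
J(z')A(z)=\bigg(J^{s}A+\sum_{k\geq0}\frac{(k+1)!}{s^{k+2}}\,\frac{\partial A}{\partial(D^kJ)}\bigg)(z)\,.
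\end{equation}
Indeed, the two sides of $J(z')A(z)=(J^sA)(z)$ differ only by the subtraction in Definition~\ref{def:correlator}. It occurs when the new $J$ forms a block with a single factor $D^kJ$ of $A$, and then it equals $D_z^ks^{-2}=(k+1)!\,s^{-k-2}$.

\section{Higher loop equations}\label{sec:higher}

The main role is played by the series of fields
\[
E=\exp\Big(\frac{e^{uD}-1}{D}\,J\Big)=\exp\bigg(\sum_{k\geq0}\frac{u^{k+1}}{(k+1)!}\,D^kJ\bigg)\,.
\]
Fix $\rho=\rho_i$ and $\sigma=\sigma_i$. A \emph{local field} is a polynomial in the symbols $D^kJ$ and in a second set of symbols $D^k\bar J$. A bar exchanges the two sets. For fields $A,B$ and $z$ near $\rho$, we read $(A\bar B)(z)$ inside correlators as $A(z)B(\sigma z)$. Since $t\circ\sigma=t$, and since $J(z')J(\sigma z)$ has no pole at $z'=z$, rule~\eqref{eq:Wick} holds for local fields $A$. So does the same rule with $\bar J$ in place of $J$.

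\begin{definition}
A local field $A$ is \emph{regular} if $\langle A(z)B_1(z_1)\cdots B_n(z_n)\rangle$ is a holomorphic function of $t(z)$ near $z=\rho$, for all $n\geq0$, all fields $B_j$, and all distinct points $z_j\notin\{0,\infty,\rho_1,\dots,\rho_N\}$.
\end{definition}

It is enough to check this when all $B_j$ equal $J$. Indeed, \eqref{eq:Wick} gives $(D^kJ\cdot B)(z_j)=k!\,[s^k]\,J(z')B(z_j)$, so every monomial is obtained from copies of $J$ by contour integrals that stay away from $\rho$. Now let
\[
U=J+\bar J\,,\qquad T=J\bar J\,.
\]
In a correlator of $U(z)$ or $T(z)$ with $J(z_1)\cdots J(z_n)$, the blocks that contain $z$ or $\sigma z$ add up to the $\sigma$-invariant expressions in the linear or quadratic loop equations, respectively. The other blocks do not depend on $z$. Hence \emph{$U$ and $T$ are regular}.

\begin{lemma}\label{lem:OPE}
If $A$ and $B$ are regular, then so are all coefficients of the expansion of $A(z')B(z)$ in $s=t(z')-t(z)$. The local fields $DB$ and $D^kU\cdot B$, $k\geq0$, are regular as well.
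\end{lemma}

\begin{proof}
Let $f(z',z)$ be a coefficient in $\hbar$ of $\langle A(z')B(z)B_1(z_1)\cdots B_n(z_n)\rangle$. It is meromorphic near $(\rho,\rho)$, with poles at most along $z'=\rho$, $z=\rho$ and $s=0$. By regularity of $A$ and $B$, it is $\sigma$-invariant in each variable and has no pole along the first two divisors. So for large $m$ the product $s^mf$ is a holomorphic function of $(t(z),s)$. Its Taylor coefficients in $s$ are holomorphic in $t(z)$, which proves the first claim. Regularity of $DB$ is clear, and $(D^kU\cdot B)(z)=k!\,[s^k]\,U(z')B(z)$ by~\eqref{eq:Wick}.
\end{proof}

\begin{proposition}\label{prop:higher}
All coefficients of $S\coloneqq E+\bar E=\sum_{k\geq0}S_ku^k$ are regular. Consequently,
\begin{equation}\label{eq:noresidue}
\Res_{z=\rho}\big\langle E(z)J(z_1)\cdots J(z_n)\big\rangle\,dt(z)=0\,.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:Wick}, the expansion of $T(z')E(z)$ is $\bar J^{s}\big(J^{s}+\sum_{k\geq1}u^ks^{-k-1}\big)E$. Its constant term in $s$ is
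\[
\Big(J\bar J+\frac{\bar J^{u}-\bar J}{u}-(D\bar J)\Big)E\,.
\]
Substitute $\bar J=U-J$. With $\nabla=\partial_u-D$, the definition of $E$ gives
\[
DE=(J^{u}-J)E\,,\qquad\nabla E=JE\,,\qquad\nabla^2E=\big(J\cdot J-(DJ)\big)E\,.
\]
Using these relations and adding the barred identity, we find
\begin{equation}\label{eq:BPZ}
[s^0]\,T(z')S(z)=-\nabla^2S-\frac{DS}{u}+U\,\nabla S+\Big(\frac{U^{u}-U}{u}-(DU)\Big)S\,.
\end{equation}

Now $S_0=2$ and $S_1=U$ are regular. Suppose that $S_0,\dots,S_{k+1}$ are regular, and take the coefficient of $u^k$ in~\eqref{eq:BPZ}. On the left we get $[s^0]\,T(z')S_k(z)$, which is regular by Lemma~\ref{lem:OPE}. On the right we get $-(k+1)(k+2)S_{k+2}$ plus a linear combination of terms $D^lS_j$ and $D^mU\cdot D^lS_j$ with $j\leq k+1$. These are regular by the same lemma. Hence $S_{k+2}$ is regular.

Finally, pull-back by $\sigma$ preserves residues at $\rho$. So the residue in~\eqref{eq:noresidue} is half that of the holomorphic form $\langle S(z)J(z_1)\cdots J(z_n)\rangle\,dt(z)$.
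\end{proof}

\section{Topological recursion for spin orbifold Hurwitz numbers}\label{sec:proof}

\subsection{From \texorpdfstring{$x$}{x} to \texorpdfstring{$p$}{p}}
The operator
\[
\sP_jf=\sum_{k\geq1}\frac{p_k}{k}\Res_{z_j=0}x_j^{-k}f\,dt(z_j)
\]
replaces $kx_j^k$ by $p_k$ for $k\geq1$, and kills the other powers of $x_j$. Write $\sP_{[n]}=\sP_1\cdots\sP_n$. We have
\begin{equation}\label{eq:Psing}
\sP_2\,\frac{x_1x_2}{(x_1-x_2)^2}=\sum_{k\geq1}p_kx_1^{-k}\,,
\end{equation}
which is killed by $\sP_1$. So the series~\eqref{eq:F} is $F=\sum_{n\geq1}\frac1{n!}\sP_{[n]}W_n$. The exponential formula for set partitions now gives
\begin{equation}\label{eq:exp}
\sum_{n\geq0}\frac1{n!}\,\sP_{[n]}\big\langle E(z)J(z_1)\cdots J(z_n)\big\rangle=Z\,e^{\Theta(z)}\,,
\end{equation}
where $Z=e^F$ accounts for the blocks that contain no variable of $E$, and
\begin{equation}\label{eq:Theta}
\Theta(z)=\sum_{m\geq1,\,n\geq0}\frac{1}{m!\,n!}\prod_{a=1}^m\frac{e^{uD_{\xi_a}}-1}{D_{\xi_a}}
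\bigg(\sP_{[n]}W_{m+n}(\xi_{[m]},z_{[n]})-\frac{\delta_{m,2}\delta_{n,0}}{(t(\xi_1)-t(\xi_2))^2}\bigg)\bigg|_{\xi_a=z}\,.
\end{equation}

We will apply the residue theorem to $e^{\Theta}dt$. Its coefficients are rational $1$-forms with poles only at $0$, $\infty$ and the $\rho_i$. The $\sP_j$ are integrals over small circles around $0$, so they commute with residues at the $\rho_i$ and at $\infty$. By~\eqref{eq:noresidue} and~\eqref{eq:exp}, the residues of $e^\Theta dt$ at the $\rho_i$ vanish. Therefore
\begin{equation}\label{eq:sum}
\Res_{z=0}e^{\Theta}dt+\Res_{z=\infty}e^{\Theta}dt=0\,.
\end{equation}

\subsection{The contribution of \texorpdfstring{$z=0$}{z=0}}

\begin{lemma}\label{lem:zero}
We have $\displaystyle\Res_{z=0}e^{\Theta}dt=\frac{u}{\zeta(u)}+\sum_{k\geq1}\frac{u^{k+1}}{k!}\,Z^{-1}\mc{F}_kZ$.
\end{lemma}

\begin{proof}
Insert the expansions~\eqref{eq:expansion} into~\eqref{eq:Theta}. The operator $(e^{uD}-1)/D$ sends $kx^k$ to $(e^{ku}-1)x^k$. By Taylor's formula, the terms with coefficients $c_{g;\mu}$ therefore add up to
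\[
F\big|_{p_k\mapsto p_k+(e^{ku}-1)x^k}-F\,.
\]
There remains the singular part $x_1x_2/(x_1-x_2)^2=\zeta(t(z_1)-t(z_2))^{-2}$ of $W_{0,2}$. For $(m,n)=(1,1)$ it contributes $\sum_{k}\frac{1-e^{-ku}}{k}p_kx^{-k}$, by~\eqref{eq:Psing}. For $(m,n)=(2,0)$ it contributes, together with the subtracted term,
\[
\frac12\int_0^u\!\!\int_0^u\Big(\frac1{\zeta(s_1-s_2)^2}-\frac1{(s_1-s_2)^2}\Big)ds_1\,ds_2=\ln\frac{u}{\zeta(u)}\,,
\]
because $\zeta(s)^{-2}-s^{-2}=\partial_s^2\ln(s/\zeta(s))$. Exponentiating the sum of the three contributions, we see that the expansion of $e^\Theta$ at $z=0$ is $\frac{u}{\zeta(u)}Z^{-1}\Gamma(x,u)Z$. Since $dt=dx/x$, the lemma follows from~\eqref{eq:boson}.
\end{proof}

\subsection{The contribution of \texorpdfstring{$z=\infty$}{z=infinity}}
Put $W^+(z)=\sum_{n\geq1}\frac1{n!}\sP_{[n]}W_{n+1}(z,z_{[n]})$.

\begin{lemma}\label{lem:infinity}
For $1\leq k\leq r+1$,
\[
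[u^{k+1}]\Res_{z=\infty}e^{\Theta}dt=\frac1{k!\,\hbar^k}\Res_{z=\infty}y^k\,W^+dt+(\text{a term independent of }p_1,p_2,\dots)\,.
\]
\end{lemma}

\begin{proof}
We count degrees at infinity. We have $y=z^q$ and $dt\sim-Nz^{N-1}dz$, and $D$ lowers the degree by at least $N$. Consider the terms $\sP_{[n]}W_{g,m+n}(\xi_{[m]},z_{[n]})$ of~\eqref{eq:Theta}. Two of them are exceptional: $W_{0,1}=y$, and the subtracted $W_{0,2}(\xi_1,\xi_2)$, which Lemma~\ref{lem:diagonal} controls. Every other term comes from a form that is holomorphic at infinity in all the $\xi_a$, so it is $O(\xi_a^{-N-1})$ in each of them.

After carrying out the differentiations in~\eqref{eq:Theta}, substitute $u=\hbar v/y$. Let $\Theta_0$ be the part of $\Theta$ with $n=0$, which is independent of the $p_j$. The bounds above give
\[
\Theta_0=v+O(z^{-N-q})\,,\qquad \Theta-\Theta_0=\hbar v\,\frac{W^+}{y}+O(z^{-2N-2q-1})\,,\qquad\frac{W^+}{y}=O(z^{-N-q-1})\,.
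\]
Hence $e^\Theta=e^{\Theta_0}+\hbar ve^v\,W^+/y+O(z^{-2N-2q-1})$. Since $[u^{k+1}]=(y/\hbar)^{k+1}[v^{k+1}]$, we obtain
\[
[u^{k+1}]\,e^\Theta=[u^{k+1}]\,e^{\Theta_0}+\frac{y^k\,W^+}{k!\,\hbar^k}+O\big(z^{q(k-1)-2N-1}\big)\,.
\]
For $k\leq r+1$ we have $q(k-1)\leq N$. The error term times $dt$ is then $O(z^{-2})\,dz$, and has no residue.
\end{proof}

\subsection{The sum of the residues}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
Let $1\leq k\leq r+1$. By~\eqref{eq:sum} and Lemmas~\ref{lem:zero} and~\ref{lem:infinity},
\[
\hbar^k\,Z^{-1}\mc{F}_kZ=-\Res_{z=\infty}y^k\,W^+dt
\]
up to a term independent of the $p_j$. That term is zero, because both sides vanish when all $p_j$ are zero. Combine the cases $k=1$ and $k=r+1$ as in $\Phi=\frac1qy-\frac r{r+1}y^{r+1}$, and apply Lemma~\ref{lem:dilaton}:
\begin{align*}
Z^{-1}\Big(\frac{\hbar}{q}\,\mc{F}_1-\frac{r}{r+1}\,\hbar^{r+1}\mc{F}_{r+1}\Big)Z&=-\Res_{z=\infty}\Phi\,W^+dt\\
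&=\sum_{g\geq0,\,n\geq1}(2-2g-n)\,\frac{\hbar^{2g-1+n}}{n!}\,\sP_{[n]}W_{g,n}=-\hbar^2\partial_\hbar F\,.
\end{align*}
After multiplication by $Z/\hbar$, this is the cut-and-join equation~\eqref{eq:CJ}. Lemma~\ref{lem:unique} gives $Z=Z^{q,r}$, that is, $c_{g;\mu}=h^{\circ,q,r}_{g;\mu}$ for all $g$ and $\mu$.
\end{proof}

\end{document}
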